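\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title[Furusho's formula for the AT-associator]
{On Furusho's formula for \\ the Alekseev-Torossian associator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\AT}{\mathrm{AT}}
\newcommand{\KZ}{\mathrm{KZ}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\TAut}{\mathrm{TAut}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ff}{\widehat{\mathfrak f}}
\newcommand{\CAB}{\C\langle\langle A,B\rangle\rangle}
\newcommand{\CAXB}{\C\langle\langle A,X,B\rangle\rangle}
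\newcommand{\ho}{\widehat{\omega}}

\begin{document}

\begin{abstract}
We give a short proof of Furusho's formula, which expresses the
Alekseev-Torossian associator through iterated integrals of Kontsevich weight
forms of Lie graphs. The formula is read off from the definition of the
associator, with no use of Kashiwara-Vergne theory.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Drinfeld \cite{Dr} introduced associators as the group-like series in two
non-commuting variables which solve the pentagon and hexagon equations.
His example, the {\it KZ-associator} $\varPhi_\KZ$, has coefficients which are
combinations of multiple zeta values, and hence of iterated integrals on
$\mathbb P^1\setminus\{0,1,\infty\}$.

A second example is the {\it AT-associator} $\varPhi_\AT$. Alekseev and
Torossian \cite{AT10} built it, as an automorphism of a free Lie algebra on
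three generators, from the holonomy $F_\AT$ of a connection on Kontsevich's eye.
\v{S}evera and Willwacher \cite{SW} showed that this automorphism comes from a
series in two variables. Furusho (\cite{Fu} Theorem 3.3) then expressed the
series as a path-ordered exponential of Kontsevich weight forms of Lie graphs.

His proof, the only one we know of, passes through the Kashiwara-Vergne problem.
It shows that $F_\AT$ solves this problem, including the Jacobian condition, and
compares $F_\AT$ with the solution which Alekseev, Enriquez and Torossian
\cite{AET} attach to $\varPhi_\AT$, by a uniqueness theorem of \cite{AT12}.
It then applies the $2$- and $3$-cycle relations and an identification of two
automorphism groups from \cite{DG}.

This paper proves the same formula (Theorem \ref{main theorem}) without any of
these ingredients. Write $F_\AT$ as $A\mapsto u^{-1}Au$, $B\mapsto v^{-1}Bv$,
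where $u$ and $v$ are chosen to have the same linear part. We apply the equation
defining $\varPhi_\AT$ to the middle one of the three generators, and keep only
the words in which that generator occurs once, as the first letter. What remains
is $\varPhi_\AT=vu^{-1}$. Differentiating this quotient along the path gives the
formula. We use the theorem of \cite{SW} only to regard $\varPhi_\AT$ as a
series, as the statement itself requires (cf. Remark \ref{rem:SW}).
The notation is fixed in \S\ref{sec:eye} and \S\ref{sec:forms}, the whole proof
is in \S\ref{sec:main}, and \S\ref{sec:examples} illustrates the formula.

Several of our devices have precedents. Evaluation on a single generator, and
setting a variable to zero in the linearized form of the defining equation, both
appear in \cite{AT12} \S3. Sorting words by their first letter is the free
differential calculus of Fox \cite{Fox}. The operators in the formula are those
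underlying the Ihara bracket (cf. \cite{DG,R}), and removing an inner derivation
from the connection is an idea of \cite{Fu}. For $F_\AT$, the conclusion of our
Lemma \ref{lem:quotient} is also implicit in \cite{Fu}. What we add is its direct
proof. For other approaches to the coefficients of $\varPhi_\AT$, aimed at
multiple zeta values, see \cite{RW,Fe,BPP}.

\section{Kontsevich's eye and the straight path}\label{sec:eye}

This section fixes the space and the path on which we integrate.
Let $C_{n,0}$ be the space of $n$ distinct points $z_1,\dots,z_n$ of the upper
half plane modulo the maps $z\mapsto az+b$ ($a>0$, $b\in\R$), and let
$\overline{C}_{n,0}$ be its compactification from \cite{K}.
The surface $\overline{C}_{2,0}$ is {\it Kontsevich's eye}. It carries the
involution $\sigma$ exchanging $z_1$ and $z_2$, and the {\it angle map}
$$
\phi:\overline{C}_{2,0}\to\R/\Z,\qquad
\phi(z_1,z_2)=\frac{1}{2\pi}\arg\frac{z_2-z_1}{z_2-\bar z_1}.
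$$
The {\it straight path} $\ell:[0,1]\to\overline{C}_{2,0}$ is given for $0<s<1$ by
$$
\ell(s)=(\sqrt{-1}\,s,\ 1-s+\sqrt{-1}\,s).
$$
It starts at the {\it right corner} $\RC$, where $z_1<z_2$ are real. It ends at
the point $\alpha_0$ of the {\it iris}, the boundary circle on which the two
points have collided.

\section{Lie graphs and their weight forms}\label{sec:forms}

Here we describe the one-forms which enter the formula, following
\cite{T,AT10,Fu}. Let $\ff_2\subset\CAB$ be the completed free Lie algebra on $A$
and $B$.

\begin{defn}
Take a rooted binary tree with $n\geqslant1$ internal vertices, and direct its
edges away from the root. Glue each leaf to one of two {\it ground points} $1$
and $2$, creating no double edge. The result is a {\it Lie graph $\Gamma$ of type
$(n,2)$}. Order the two edges leaving each internal vertex. Place $A$ on $1$,
$B$ on $2$, and on each internal vertex the bracket of the elements on its two
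targets. The element on the root is the Lie monomial $\Gamma(A,B)$, of degree
$n+1\geqslant 2$.
\end{defn}

Index the points of $\overline{C}_{n+2,0}$ by the vertices of $\Gamma$, and let
$\pi:\overline{C}_{n+2,0}\to\overline{C}_{2,0}$ forget the internal ones. For an
arrow $e$ between two vertices, let $\phi_e$ be the angle map of its source and
its target. Let $\Omega_\Gamma$ be the product, over all internal vertices, of
$d\phi_{e}\wedge d\phi_{e'}$, where $(e,e')$ is the ordered pair of outgoing
edges.

\begin{defn}
Let $e_L$ and $e_R$ be new arrows to the root, from $1$ and from $2$
respectively. The {\it Kontsevich weight forms} of $\Gamma$ are the fiber
integrals
$$
\omega_{L\Gamma}:=\pi_*(d\phi_{e_L}\wedge\Omega_\Gamma),\qquad
\omega_{R\Gamma}:=\pi_*(d\phi_{e_R}\wedge\Omega_\Gamma).
$$
We also put $\ho_\Gamma:=\omega_{R\Gamma}-\omega_{L\Gamma}$.
\end{defn}

Reordering the edges changes these forms and $\Gamma(A,B)$ by the same sign.
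Throughout, $\sum_\Gamma$ runs over the geometric (unlabeled) Lie graphs of all
types $(n,2)$, $n\geqslant1$. The weight forms are integrable along $\ell$
(\cite{AT10} \S2.6). This is already needed to define $F_\AT$, and it is the only
property of them that we use.

\section{Main results}\label{sec:main}

After setting up $\varPhi_\AT$ in the conventions of \cite{Fu}, we state and
prove the formula.

For $x,y\in\ff_2$ and $\alpha,\beta\in\exp\ff_2$, the {\it tangential} derivation
$\der(x,y)$ and automorphism $\Int(\alpha,\beta)$ of $\CAB$ are defined by
\begin{align*}
\der(x,y)&:\ A\mapsto[A,x],\quad B\mapsto[B,y],\\
\Int(\alpha,\beta)&:\ A\mapsto\alpha^{-1}A\alpha,\quad B\mapsto\beta^{-1}B\beta.
\end{align*}
These automorphisms form a group $\TAut_2$. The same notation is used for three
variables, which we call $A$, $X$, $B$ {\it in this order}, and gives a group
$\TAut_3$.

Each $T\in\TAut_2$ equals $\Int(\alpha,\beta)$ for a unique {\it normalized} pair,
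meaning that the linear part of $\alpha$ has no $A$ and that of $\beta$ has no
$B$ (cf. \cite{AT10} \S2.1, \cite{AET} \S1.1). This pair defines four elements of
$\TAut_3$:
\begin{align*}
T^{1,2}&:=\Int\bigl(\alpha(A,X),\beta(A,X),1\bigr),\\
T^{2,3}&:=\Int\bigl(1,\alpha(X,B),\beta(X,B)\bigr),\\
T^{12,3}&:=\Int\bigl(\alpha(A+X,B),\alpha(A+X,B),\beta(A+X,B)\bigr),\\
T^{1,23}&:=\Int\bigl(\alpha(A,X+B),\beta(A,X+B),\beta(A,X+B)\bigr).
\end{align*}

The {\it AT-connection} is $\omega_\AT:=\der(\omega_L,\omega_R)$, where
$$
\omega_L:=d\phi\cdot B+\sum_\Gamma\omega_{L\Gamma}\cdot\Gamma(A,B),\qquad
\omega_R:=\sigma^*(d\phi)\cdot A+\sum_\Gamma\omega_{R\Gamma}\cdot\Gamma(A,B).
$$
From now on all forms are pulled back to $[0,1]$ by $\ell$. Functions of $s$ have
absolutely continuous coefficients, and differential equations hold almost
everywhere.

\begin{defn}[\cite{AT10}]
Let $g(s)\in\TAut_2$ solve $dg=-g\circ\omega_\AT$ with $g(1)=\id$. Put
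$F_\AT:=g(0)$, the parallel transport from $\alpha_0$ to $\RC$. The
{\it AT-associator} is
\begin{equation}\label{eq:definition}
\varPhi_\AT:=F_\AT^{1,23}\circ F_\AT^{2,3}\circ(F_\AT^{1,2})^{-1}
\circ(F_\AT^{12,3})^{-1}\in\TAut_3.
\end{equation}
\end{defn}

Put $t_{12}:=\der(X,A,0)$ and $t_{23}:=\der(0,B,X)$. The map
$\varPhi\mapsto\varPhi(t_{12},t_{23})$ embeds $\exp\ff_2$ in $\TAut_3$.

\begin{thm}[\cite{SW} Theorem 1 (3), with \cite{AT10} \S4.2]\label{thm:SW}
The automorphism \eqref{eq:definition} lies in the image of this embedding.
\end{thm}

The corresponding series in $\CAB$ is again denoted by $\varPhi_\AT$.

Let $\Omega=M(s)\,ds$ be an integrable one-form with values in degree-raising
operators. Its path-ordered exponential is
$$
\mathcal P\exp\int_\RC^{\alpha_0}\Omega:=\id+\sum_{r\geqslant1}
\int_{0<s_1<\cdots<s_r<1}M(s_r)\cdots M(s_1)\,ds_1\cdots ds_r.
$$
By induction on the degree, the problem $df=\Omega f$, $f(0)=1$ has exactly one
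solution, and $f(1)$ is this operator applied to $1$.

\begin{thm}[\cite{Fu} Theorem 3.3]\label{main theorem}
Put $\ho:=\sum_\Gamma\ho_\Gamma\cdot\Gamma(A,B)$ and $D_{\ho}:=\der(0,\ho)$, and
let $l_{\ho}$ denote left multiplication by $\ho$. Then
\begin{equation}\label{main formula}
\varPhi_\AT=\left(\mathcal P\exp\int_\RC^{\alpha_0}(l_{\ho}+D_{\ho})\right)(1).
\end{equation}
\end{thm}

\begin{proof}
The first step is purely algebraic.

\begin{lem}\label{lem:quotient}
Let $T=\Int(u,v)$, where $u,v\in\exp\ff_2$ have the same linear part. If
$\varPhi\in\exp\ff_2$ satisfies
\begin{equation}\label{eq:twist}
\varPhi(t_{12},t_{23})\circ T^{12,3}\circ T^{1,2}=T^{1,23}\circ T^{2,3},
\end{equation}
then $\varPhi=vu^{-1}$.
\end{lem}

\begin{proof}
Let $qA+pB$ be the common linear part. The normalized pair of $T$ is
$\alpha=e^{-qA}u$, $\beta=e^{-pB}v$. A group-like series in one variable is the
exponential of its linear part, so $\alpha(0,B)=e^{pB}$ and $\beta(A,0)=e^{qA}$.

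Write $\equiv$ for equality in $\CAXB$ modulo the words which have an $X$
somewhere after the first letter. Tangential derivations and automorphisms
respect $\equiv$, because they send each letter to a combination of words
containing that letter. For $f\in\CAB$ and
$S=\Int(\gamma_1,\gamma_2,\gamma_3)$ we have
\begin{equation}\label{eq:rule}
S(Xf)=\gamma_2^{-1}X\gamma_2\,S(f)\equiv
X\cdot\bigl(\gamma_2\,S(f)\bigr)\big|_{X=0}.
\end{equation}
At $X=0$, both $T^{12,3}(f)$ and $T^{1,23}(f)$ become $T(f)$. Therefore
\begin{align*}
T^{12,3}\circ T^{1,2}(X)&\equiv T^{12,3}(Xe^{qA})\equiv X\alpha\,T(e^{qA})
=Xe^{qA}\alpha=Xu,\\
T^{1,23}\circ T^{2,3}(X)&\equiv T^{1,23}(Xe^{pB})\equiv X\beta\,T(e^{pB})
=Xe^{pB}\beta=Xv.
\end{align*}
Every word of $t_{12}(f)$ contains $X$, so
$t_{12}(Xf)=[X,A]f+Xt_{12}(f)\equiv XAf$. Likewise $t_{23}(Xf)\equiv XBf$, and
hence $\varPhi(t_{12},t_{23})(Xf)\equiv X\varPhi f$.
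Applying \eqref{eq:twist} to $X$ now gives $X\varPhi u\equiv Xv$. None of the
words on either side has a second $X$, so $\varPhi u=v$.
\end{proof}

We next produce such a pair for $F_\AT$. Put
$\lambda:=\omega_L+\sigma^*(d\phi)\cdot A$, so that
$\lambda+\ho=\omega_R+d\phi\cdot B$. Since $[A,A]=[B,B]=0$, we have
$\omega_\AT=\der(\lambda,\lambda+\ho)$. In other words,
\begin{equation}\label{eq:split}
\omega_\AT(f)=[f,\lambda]+D_{\ho}(f)\qquad(f\in\CAB).
\end{equation}
The operator $\nabla:=d-\omega_\AT$ on $\CAB$-valued functions of $s$ obeys the
Leibniz rule. Define $u(s)$ and $v(s)$ by
\begin{equation}\label{eq:uv}
\nabla u=\lambda u,\qquad\nabla v=(\lambda+\ho)v,\qquad u(0)=v(0)=1.
\end{equation}

\begin{lem}\label{lem:transport}
The series $u(1)$ and $v(1)$ lie in $\exp\ff_2$ and have the same linear part,
and $F_\AT=\Int(u(1),v(1))$.
\end{lem}

\begin{proof}
Let $\Delta$ be the coproduct for which $A$ and $B$ are primitive. As $\lambda$
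is Lie-valued and $\omega_\AT$ preserves $\ff_2$, the operator
$\Omega=l_\lambda+\omega_\AT$ satisfies
$\Delta\circ\Omega=(\Omega\otimes\id+\id\otimes\Omega)\circ\Delta$. Thus
$\Delta u$ and $u\otimes u$ solve the same initial value problem, and $u$ is
group-like. The same argument applies to $v$. Both linear parts are the integral
of the linear part of $\lambda$, since $\ho$ begins in degree $2$.

From $\nabla A=-[A,\lambda]$ and $\nabla(u^{-1})=-u^{-1}\lambda$ we get
$$
\nabla(u^{-1}Au)=u^{-1}\bigl(-\lambda A-[A,\lambda]+A\lambda\bigr)u=0.
$$
The equation for $g$ says that $d\bigl(g(f)\bigr)=g(\nabla f)$, so
$g(u^{-1}Au)$ is constant. Its values at $s=0$ and $s=1$ give
$F_\AT(A)=u(1)^{-1}Au(1)$. Replacing $(A,u,\lambda)$ by $(B,v,\lambda+\ho)$ gives
$F_\AT(B)=v(1)^{-1}Bv(1)$.
\end{proof}

To finish, put $\Psi:=vu^{-1}$. Then $\Psi(0)=1$, while $\Psi(1)=\varPhi_\AT$ by
\eqref{eq:definition} and the two lemmas. By \eqref{eq:uv} and \eqref{eq:split},
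$$
d\Psi=\nabla\Psi+\omega_\AT(\Psi)
=(\lambda+\ho)\Psi-\Psi\lambda+[\Psi,\lambda]+D_{\ho}(\Psi)
=(l_{\ho}+D_{\ho})(\Psi).
$$
Hence $\Psi(1)$ is the right hand side of \eqref{main formula}.
\end{proof}

\begin{rem}\label{rem:SW}
The computation does not depend on Theorem \ref{thm:SW}. Write the automorphism
\eqref{eq:definition} as $S=\Int(\gamma_1,\gamma_2,\gamma_3)$, and put
$\gamma:=\gamma_2|_{X=0}$. At $X=0$ the four factors of $S$ induce $F_\AT$,
$\id$, $\id$ and $F_\AT^{-1}$, so \eqref{eq:rule} reads $S(Xf)\equiv X\gamma f$.
The proof above then shows that $\gamma$ is the right hand side of
\eqref{main formula}. Theorem \ref{thm:SW} only adds that the whole of $S$ is
$\gamma(t_{12},t_{23})$.
\end{rem}

\section{Coefficients in low depth}\label{sec:examples}

As an illustration, we derive the depth $1$ and depth $2$ formulae of
\cite{Fu} \S4. Write $(f|w)$ for the coefficient of a word $w$ in a series $f$,
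and put $S_f:=l_f+\der(0,f)$. Expanding \eqref{main formula} gives
$$
\varPhi_\AT=1+\sum_{r\geqslant1}\ \sum_{\Gamma_1,\dots,\Gamma_r}
\left(\int_\RC^{\alpha_0}\ho_{\Gamma_r}\cdots\ho_{\Gamma_1}\right)
S_{\Gamma_r(A,B)}\circ\cdots\circ S_{\Gamma_1(A,B)}(1),
$$
where the integral is taken over $0<s_1<\cdots<s_r<1$ with $\ho_{\Gamma_k}$ at
$s_k$. Each $S_{\Gamma(A,B)}$ raises the {\it depth}, the number of letters $B$,
by at least one. So a word of depth $m$ involves only the terms with
$r\leqslant m$.

\begin{eg}
For $n\geqslant2$ there is one Lie graph $K_n$ whose monomial has degree $n$ and
depth $1$. We order its edges so that this monomial is
$$
e_n:=(\ad A)^{n-1}(B)=\sum_{k=0}^{n-1}(-1)^k\binom{n-1}{k}A^{n-1-k}BA^k.
$$
It follows that
$$
(\varPhi_\AT|A^{n-1}B)=\int_\RC^{\alpha_0}\ho_{K_n}.
$$
\end{eg}

\begin{eg}
Let $w=A^{b-1}BA^{a-1}B$ with $a,b\geqslant1$. Then
$$
(\varPhi_\AT|w)=\sum_\Gamma\bigl(\Gamma(A,B)\big|w\bigr)
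\int_\RC^{\alpha_0}\ho_\Gamma
+\sum_{\substack{i+j=a+b\\ i,j\geqslant2}}c_{i,j}
\int_\RC^{\alpha_0}\ho_{K_i}\cdot\ho_{K_j}
$$
with $c_{i,j}=(S_{e_i}(e_j)|w)$. The operator $S_{e_i}$ commutes with right
multiplication by $A$, so only the word $A^{j-1}B$ of $e_j$ contributes. From
$$
S_{e_i}(A^{j-1}B)=e_iA^{j-1}B+A^{j-1}Be_i-A^{j-1}e_iB
$$
we obtain\footnote{This agrees with the terms computed one by one in \cite{Fu}
Example 4.2. The collected expression for $c_{i,j}$ at the end of that example
(arXiv version) differs from their sum by signs.}
$$
c_{i,j}=(-1)^{i-b}\binom{i-1}{b-1}+\delta_{j,b}+(-1)^a\binom{i-1}{a-1}.
$$
\end{eg}

\end{document}
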